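\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{Theo}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{defi}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\RR}{\mathbb{R}}

\title{A short proof of the rigidity of clockwise rotating patches}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof that a simply connected vortex patch rotating clockwise under the Euler flow is a disc. A reflection and the mean value theorem show that the Lipschitz constant of $|x|^2$ on the boundary is zero. The argument needs no convexity and no boundary regularity, and it uses neither the maximum principle nor any isoperimetric inequality. For completeness we also treat the angular velocities $\Omega=0$ and $\Omega\geq\frac12$.
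\end{abstract}

\maketitle

\section{Introduction}

The vorticity $\omega$ of an ideal incompressible fluid in the plane obeys
\begin{equation}\label{euler}
\partial_t\omega+v\cdot\nabla\omega=0,\qquad v=\nabla^\perp\Delta^{-1}\omega,\qquad \nabla^\perp=(-\partial_2,\partial_1).
\end{equation}
By Yudovich's theory \cite{Y}, the characteristic function $\chi_D$ of a bounded domain generates a unique global solution, of the form $\chi_{D_t}$. One speaks of a rotating patch, or V-state, with angular velocity $\Omega$ when $D_t$ is obtained by turning $D$ through the angle $\Omega t$ about a fixed point. We take this point as the origin. For a simply connected V-state with $C^1$ boundary, there is a constant $\mu$ such that
\begin{equation}\label{master}
\psi(x)=\mu+\frac12\Omega|x|^2\quad\forall x\in\partial D,\qquad\text{where}\quad
\psi(x)\triangleq\frac1{2\pi}\int_D\log|x-z|\,dz.
\end{equation}

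Discs centered at the origin solve \eqref{master} for every $\Omega$. Other solutions include Kirchhoff's ellipses and the $m$-fold patches computed by Deem and Zabusky \cite{DZ} and constructed by Burbea \cite{B}; see also \cite{HMV}. All of these have $0<\Omega<\frac12$. Fraenkel \cite{Fr} showed that there are only discs when $\Omega=0$. Hmidi \cite{H} reached the same conclusion for $\Omega=\frac12$, and for $\Omega<0$ within a class of nearly convex domains. In the latter case he turns \eqref{master} into a nonlinear integral equation in the whole plane, which is where the geometric hypothesis enters, and then moves planes in from infinity.

G\'omez-Serrano, Park, Shi and Yao \cite{GPSY} removed this hypothesis and covered every $\Omega\notin(0,\frac12)$. Their proof for simply connected patches \cite[Section 2.1]{GPSY} is the shortest we know of, and is the one presented in the recent monograph \cite[Theorem 5.3.1]{H2}. It computes a first variation along a vector field built from the solution of $\Delta p=-2$ in $D$, $p=0$ on $\partial D$. The sign comes from Talenti's sharp bound $\int_Dp\le|D|^2/(4\pi)$, whose proof rests on the coarea formula and the isoperimetric inequality. Proofs by continuous Steiner symmetrization, valid for rougher boundaries, are given in \cite[Theorem C]{GPSY} and \cite{FWZ}.

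Our aim is to prove the clockwise case by calculus alone. The following statement contains \cite[Theorem 1]{H}.

\begin{Theo}\label{thm1}
Let $D\subset\RR^2$ be a nonempty bounded open set satisfying \eqref{master} with $\Omega<0$. Then $D$ is a disc centered at the origin. In particular, every bounded simply connected V-state of class $C^1$ with $\Omega<0$ is a disc.
\end{Theo}

The proof is organized around one number, the Lipschitz constant $\lambda$ of $\frac12|x|^2$ on $\partial D$. By \eqref{master}, the slope of $\psi$ along a nearly extremal chord is close to $\Omega\lambda$. But $\lambda$ is also the supremum of the distances from the origin to the perpendicular bisectors of the chords. It follows that every line at distance $\lambda$ from the origin reflects the part of $D$ beyond it into $D$, and this makes the limiting slope nonnegative. Hence $\Omega\lambda\ge0$, and so $\lambda=0$.

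Reflecting a cap into the domain is the idea of Alexandrov \cite{A}. The formula \eqref{fold} below is the usual one in the integral form of his method \cite{CLO,R,H}. The closest earlier argument is that of Lu and Zhu \cite{LZ}, for $\Omega=0$ and $C^1$ domains. In each direction they move a line to a critical position, and they examine separately an interior tangency and an orthogonal crossing. A version of the method for measurable sets is due to Bucur and Fragal\`a \cite{BF}. Reflections in all lines far enough from the origin appear in the $\rho$-reflection property of Feldman and Kim \cite{FK}, and maximizing a function of two points is a familiar device in geometry \cite{Br}. What we add is the use of the double meaning of $\lambda$. It replaces the motion of the line and the analysis of contact points, and it produces the circle directly.

The second result of \cite{H} concerns $\Omega=\frac12$. We include it in the stronger form obtained in \cite{GPSY}.

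\begin{Theo}\label{thm2}
Let $D$ be a bounded $C^1$ domain satisfying \eqref{master} with $\Omega\ge\frac12$. Then $D$ is a disc centered at the origin.
\end{Theo}

Here we claim no new idea: the few lines of the proof specialize the enclosing disc argument of \cite[Theorem D]{GPSY} to the logarithmic kernel.

\begin{remark}
The constant $\mu$ in \eqref{master} is the same on all of $\partial D$, as is automatic in the setting of \cite{H}. Patches with different constants on different boundary components are treated in \cite{GPSY,FWZ}, and our argument does not cover them.
\end{remark}

Section 2 recalls where \eqref{master} comes from. Theorem \ref{thm1} is proved in Sections 3.1 and 3.2, and Section 3.3 is a complement which includes the case $\Omega=0$. Theorem \ref{thm2} is proved in Section 4.

\section{Model}

Let $D$ be a bounded open set. As the Newtonian potential of a bounded density with compact support, $\psi$ belongs to $C^1(\RR^2)$, and
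\begin{equation}\label{grad}
\nabla\psi(x)=\frac1{2\pi}\int_D\frac{x-z}{|x-z|^2}\,dz;
\end{equation}
see \cite[Lemma 4.1]{GT}. This gradient tends to zero at infinity, so it is uniformly continuous:
\begin{equation}\label{modulus}
\varepsilon(t)\triangleq\sup_{|z-w|\le t}|\nabla\psi(z)-\nabla\psi(w)|\longrightarrow0\quad\text{as } t\to0.
\end{equation}
Theorem \ref{thm1} requires nothing else from potential theory.

A patch with $C^1$ boundary rotates with angular velocity $\Omega$ exactly when the velocity in the rotating frame,
$$
v(x)-\Omega x^\perp=\nabla^\perp\Big(\psi(x)-\frac12\Omega|x|^2\Big),
$$
is tangent to $\partial D$; see \cite{B,HMV}. In other words, the derivative of $\psi-\frac12\Omega|x|^2$ along $\partial D$ vanishes. If $D$ is simply connected, then $\partial D$ is a single closed curve, and \eqref{master} follows.

\section{Clockwise rotation}

Throughout this section $D$ is a nonempty bounded open set. Its boundary is therefore compact and has more than one point.

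\subsection{Reflection inequality}
This part does not use the equation \eqref{master}.

\begin{defi}
For distinct points $x,y\in\RR^2$ we set
$$
d(x,y)\triangleq\frac{|x|^2-|y|^2}{2|x-y|}=\frac{x+y}{2}\cdot e,\qquad\text{where}\quad e=\frac{x-y}{|x-y|},
$$
and we define
$$
\lambda\triangleq\sup\big\{d(x,y);\ x,y\in\partial D,\ x\ne y\big\}.
$$
\end{defi}

The perpendicular bisector of $[x,y]$ is the line $\{z;\ z\cdot e=d(x,y)\}$. Since $d(y,x)=-d(x,y)$ and $\partial D$ is bounded, we have $0\le\lambda<\infty$.

\begin{prop}\label{prop1}
If $x,y\in\RR^2$ are distinct and $d(x,y)=\lambda$, then $\psi(x)\ge\psi(y)$.
\end{prop}

We deduce this from the corresponding property of the set $D$.

\begin{lem}\label{lem1}
If $x,y\in\RR^2$ are distinct, $d(x,y)=\lambda$ and $x\in D$, then $y\in D$.
\end{lem}

\begin{proof}
Suppose that $y\notin D$. Then the segment $[y,x)$ contains a point $y'\in\partial D$. Since $D$ is open and bounded, the half-line $\{x+se;\ s>0\}$ contains a point $x'\in\partial D$. The vector $x'-y'$ is a positive multiple of $e$, while $x'\cdot e>x\cdot e$ and $y'\cdot e\ge y\cdot e$. Thus $d(x',y')>d(x,y)=\lambda$, which contradicts the definition of $\lambda$.
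\end{proof}

\begin{proof}[Proof of Proposition \ref{prop1}]
Let $H=\{z;\ z\cdot e>\lambda\}$ be the half-plane of points closer to $x$ than to $y$, and let $z\mapsto z^*$ be the reflection in $\partial H$. It exchanges $x$ and $y$, so $|x-z^*|=|y-z|$ and $|y-z^*|=|x-z|$. Reflecting the part of the integral that lies outside $H$, we obtain
\begin{equation}\label{fold}
\psi(x)-\psi(y)=\frac1{2\pi}\int_H\log\frac{|y-z|}{|x-z|}\,\big[\chi_D(z^*)-\chi_D(z)\big]\,dz.
\end{equation}
For $z\in H$ the logarithm is positive. Moreover $d(z,z^*)=\lambda$, so the bracket is nonnegative by Lemma \ref{lem1}.
\end{proof}

\subsection{Extremal chords}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $x,y\in\partial D$ be distinct and put $t=\lambda-d(x,y)\ge0$. Sliding the chord along its own line gives $d(x+te,y+te)=\lambda$. We apply in turn Proposition \ref{prop1}, the mean value theorem for $z\mapsto\psi(z+te)-\psi(z)$, and the equation \eqref{master}:
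\begin{equation}\label{chain}
0\le\frac{\psi(x+te)-\psi(y+te)}{|x-y|}\le\frac{\psi(x)-\psi(y)}{|x-y|}+\varepsilon(t)=\Omega\,(\lambda-t)+\varepsilon(t).
\end{equation}
By the definition of $\lambda$, the chord can be chosen with $t$ arbitrarily small, and \eqref{modulus} yields $\Omega\lambda\ge0$. As $\Omega<0$, we get $\lambda=0$.

This means that $|x|$ has a constant value $R>0$ on $\partial D$. Each of the connected sets $\{|x|<R\}$ and $\{|x|>R\}$ misses $\partial D$, so it is either contained in $D$ or disjoint from $D$. Since $D$ is bounded, open and nonempty, $D=\{|x|<R\}$.
\end{proof}

\subsection{Slow rotation}
The proof of Theorem \ref{thm1} used only the sign of \eqref{fold}. Estimating this integral from below gives a little more.

\begin{prop}\label{prop2}
Let $D$ have diameter $\delta$ and barycenter at the origin, and let it satisfy \eqref{master} for some $\Omega\in\RR$. If $D$ is not a disc, then
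$$
\Omega\ge\frac{|D|}{2\pi\delta^2}.
$$
\end{prop}

\begin{proof}
Take $x,y,t$ as in \eqref{chain}, and write \eqref{fold} for the points $x_t=x+te$ and $y_t=y+te$. Wherever the bracket is nonzero we have $z^*\in D$, hence $|y_t-z|=|x_t-z^*|\le\delta+t$. At such points, the inequality $\log s\ge\frac12(1-s^{-2})$ gives
$$
\log\frac{|y_t-z|}{|x_t-z|}\ge\frac{|y_t-z|^2-|x_t-z|^2}{2|y_t-z|^2}\ge\frac{|x-y|\,(z\cdot e-\lambda)}{(\delta+t)^2}.
$$
Furthermore,
$$
\int_H(z\cdot e-\lambda)\big[\chi_D(z^*)-\chi_D(z)\big]\,dz=\int_D(\lambda-z\cdot e)\,dz=\lambda|D|.
$$
So the lower bound $0$ in \eqref{chain} improves to $\lambda|D|/(2\pi(\delta+t)^2)$. Now let $t\to0$ and divide by $\lambda$, which is positive because $D$ is not a disc.
\end{proof}

\begin{remark}
For $\Omega=0$ the equation \eqref{master} is invariant under translations, so Proposition \ref{prop2} contains the planar case of Fraenkel's theorem. For a V-state with $\Omega\ne0$ the barycenter is at the origin, since the flow conserves it. We thus recover, with an explicit constant, the result of Park \cite{P} that a noncircular simply connected V-state of area $\pi$ with small $\Omega>0$ has size at least of order $\Omega^{-1/2}$.
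\end{remark}

\section{Case $\Omega\ge\frac12$}

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $x_0\in\partial D$ be a point of $\overline D$ farthest from the origin, and let $B=\{|x|<|x_0|\}$, so that $D\subset B$. The function $h(x)\triangleq\psi(x)-\frac14|x|^2$ is harmonic in $D$, and by \eqref{master}
$$
h(x)=\mu+\frac14(2\Omega-1)|x|^2\le h(x_0)\qquad\forall x\in\partial D.
$$
The maximum principle gives $h\le h(x_0)$ in $D$. The outward normal to $D$ at $x_0$ is $x_0/|x_0|$, and therefore $x_0\cdot\nabla h(x_0)\ge0$.

On the other hand, the stream function of the disc $B$ has gradient $x/2$ on $\overline B$. Subtracting the formulas \eqref{grad} for $D$ and for $B$, we find
$$
x_0\cdot\nabla h(x_0)=-\frac1{2\pi}\int_{B\setminus D}\frac{x_0\cdot(x_0-z)}{|x_0-z|^2}\,dz.
$$
The integrand is positive in $B$, so $B\setminus D$ has measure zero. Since $D$ is of class $C^1$, its complement has positive measure in every neighborhood of a boundary point. Hence $\partial D$ does not meet $B$, and $D=B$.
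\end{proof}

\end{document}
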